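\documentclass[11pt]{article}
\usepackage{amsthm, amssymb, amsmath}
\usepackage[margin = 1in]{geometry}
\usepackage{enumitem} \setenumerate{label=(\alph*), leftmargin = *}
\usepackage{hyperref}
\newcommand{\Z}{\mathbb Z} \newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R} \newcommand{\F}{\mathbb F}
\newcommand{\cod}{\operatorname{cod}}
\theoremstyle{plain} \newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition} \newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\begin{document}
\title{Alternating sequences and sparse incidences\\
  with an application to semi-equational theories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  A binary relation is a semi-equation if it does not contain
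  arbitrarily large induced copies of the inequality relation.
  Chernikov and Mennen call a first-order theory semi-equational if
  each of its formulas is a Boolean combination of semi-equations, and
  they asked whether the real field and the $p$-adic fields have this
  property. We show that they do not, and that no expansion of them
  does. The reason is combinatorial: the relation between the points
  and the half-planes of the rational plane is not a Boolean
  combination of semi-equations, definable or otherwise. The proof
  produces an infinite alternating sequence in the finite dual poset
  of any proposed Boolean combination, by means of a Ramsey theorem
  for sparse incidence graphs. More generally, a semi-equational
  theory interprets no ordered field and no non-trivially valued
  field. We also show that a large field is semi-equational if and
  only if it is separably closed, and that an o-minimal expansion of
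  an ordered group is semi-equational if and only if it is linear.
\end{abstract}

\section{Introduction}\label{sec:intro}

In an algebraically closed field, every definable set is a Boolean
combination of zero sets of polynomials. Srour's \emph{equational}
theories isolate this phenomenon within stability
theory~\cite{PillaySrour}. To accommodate ordered structures,
Chernikov and Mennen~\cite{CM} enlarged the class of basic formulas.
They call $\varphi(x,y)$ a \emph{semi-equation} if no model of the
theory contains an infinite sequence of pairs $(a_i,b_i)$ with
\begin{equation}\label{eq:crown}
  \models\varphi(a_i,b_j)\quad\iff\quad i\neq j,
\end{equation}
and they call a theory \emph{semi-equational} if every formula
$\varphi(x,y)$ is a Boolean combination of semi-equations. Their
examples include the linear o-minimal expansions of groups and the
infinitely branching dense trees. They leave open whether the field
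$\R$ is semi-equational, and they ask the same about $\Q_p$ and about
arbitrary trees.

Two obstructions concerning fields are given in~\cite{CM}. First,
many valued fields with an infinite stable residue field fail to be
even \emph{weakly} semi-equational. This cannot apply to $\R$ or
$\Q_p$, because these fields are distal, and distal theories are
weakly semi-equational. Second, no infinite field is definable if one
allows only semi-equations whose instances are pairwise nested or
disjoint. This rests on the incidence bounds of~\cite{BCSTT}, which
fail for general semi-equations, since point--line incidence is itself
a semi-equation. Moreover, a failure of semi-equationality may
disappear in an expansion. Dense circular orders are not
semi-equational, but become so once a point is named~\cite{CM}.

Our starting point is the analysis of Boolean combinations by Borlido,
Gehrke, Krebs and Straubing~\cite{BGKS}. They measure a Boolean
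element over a distributive lattice by the chains in the dual poset
that alternately enter and leave it. To show that a relation is not a
Boolean combination of semi-equations, it thus suffices to force such
a chain to go on forever. Related arguments with types and
indiscernible arrays have been used to refute
equationality~\cite{HrushovskiSrour,MullerSklinos,MZcouleurs} and weak
semi-equationality~\cite{CM}. We allow arbitrary semi-equations, so no
description of the types is available to us. In
Section~\ref{sec:alt} we use an invariant mean instead, and reduce
each step of the chain to a finite Ramsey statement.

The difficulty in this statement is that the pairs $(a_i,b_j)$ and
$(a_j,b_i)$ must receive the same colour, which Ramsey's theorem alone
does not provide. In Section~\ref{sec:sparse} we show that this
symmetry can be achieved in any sparse bipartite graph whose codegrees
are evenly spread. We deduce that the relation
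\[
  y>ux+w
\]
between points $(x,y)$ and lines $(u,w)$ of the rational plane is not
a Boolean combination of semi-equations of any kind
(Theorem~\ref{thm:halfplane}), and we prove a companion result over
every infinite field (Theorem~\ref{thm:field}). In
Section~\ref{sec:app} we conclude that a semi-equational theory
interprets no ordered field, no non-trivially valued field, and no
large field that is not separably closed (Theorem~\ref{thm:main}). In
particular,
\[
  \text{no expansion of $\R$ or of $\Q_p$ is semi-equational.}
\]
This determines the semi-equational large fields and the
semi-equational o-minimal expansions of ordered groups. A much shorter
argument gives a negative answer to the question about trees.

Background is supplied where it is first needed.
Section~\ref{sec:prel} treats semi-equations and difference chains,
Section~\ref{sec:prel-ramsey} collects the combinatorial tools, and
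Section~\ref{sec:prel-fields} covers theories and fields.

\section{Preliminaries on semi-equations and difference chains}
\label{sec:prel}

\paragraph{Semi-equations}
We write $[n]=\{1,\dots,n\}$. Let $X$ and $Y$ be sets and let
$n\geq2$. An \emph{$n$-crown} of a relation $E\subseteq X\times Y$ is
a sequence of pairs $(a_1,b_1),\dots,(a_n,b_n)$ in $X\times Y$ such
that $(a_i,b_j)\in E$ if and only if $i\neq j$. We call $E$ a
\emph{semi-equation} if it has no $n$-crown for some $n$, and hence
for all larger $n$. No definability is assumed.

For instance, a linear order has no $2$-crown, and point--line
incidence in a plane has no $4$-crown. Semi-equations are not closed
under complement or union: the inequality relation on $\Q$ is both the
complement of $=$ and the union of $<$ and $>$.

\paragraph{Constructible relations}
A relation is \emph{constructible} if it is a Boolean combination of
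finitely many semi-equations. Two relations $R_0,R_1\subseteq X\times
Y$ are \emph{separable} if some constructible relation contains $R_0$
and is disjoint from $R_1$.

Given maps $f\colon X'\to X$ and $g\colon Y'\to Y$, the
\emph{pullback} of $E$ is $(f\times g)^{-1}(E)$. The image of a crown
of the pullback is a crown of $E$. Hence pullbacks of semi-equations
are semi-equations, and pullbacks of constructible relations are
constructible.

\paragraph{Colours and alternating sequences}
Fix relations $E_1,\dots,E_s\subseteq X\times Y$. The \emph{colour} of
a pair $z\in X\times Y$ is
\[
  c(z)=\{k\in[s]\mid z\in E_k\}.
\]
The colours that occur form a finite poset under inclusion. This is
the Priestley dual of the bounded lattice generated by the $E_k$. The
members of that lattice are the sets $c^{-1}(U)$ with $U$ an upset,
and the Boolean combinations of the $E_k$ are the sets $c^{-1}(U)$
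with $U$ arbitrary.

An \emph{alternating sequence} for $U$ is a chain of colours whose
terms lie alternately inside and outside $U$. It is shown
in~\cite[Section~3]{BGKS}, for any Priestley space and any clopen $U$,
that such sequences have bounded length and that they determine a
shortest expression of $U$ as an iterated difference of closed upsets.
We need only the boundedness, which is evident here, since a chain of
subsets of $[s]$ has at most $s+1$ terms.

\paragraph{Invariant means}
Every solvable group $H$ is amenable; see~\cite{Greenleaf}. That is,
there is a finitely additive probability measure $\mu$, defined on all
subsets of $H$, such that $\mu(Sg)=\mu(S)$ for all $S\subseteq H$ and
$g\in H$. A real function on $H$ with finitely many values has a mean
with respect to $\mu$, and the mean is linear.

\section{Alternating sequences and invariant means}\label{sec:alt}

The order on colours can be read off from arrays of pairs.

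\begin{lemma}\label{lem:step}
  Suppose that none of $E_1,\dots,E_s$ has an $n$-crown. Let
  $(a_1,b_1),\dots,(a_n,b_n)$ be pairs with $c(a_i,b_i)=\gamma$ for
  all $i$ and $c(a_i,b_j)=\gamma'$ for all $i\neq j$. Then
  $\gamma'\subseteq\gamma$.
\end{lemma}

\begin{proof}
  If $k\in\gamma'\setminus\gamma$, then the pairs form an $n$-crown
  of $E_k$.
\end{proof}

The lemma requires one colour on both sides of the diagonal. The next
example shows that arrays which are homogeneous only for the given
relation are of no use.

\begin{example}
  Let $X=Y=\Q^2$ and $R=\{(x,y)\mid (x_1-y_1)(x_2-y_2)>0\}$. Take any
  pair $(a,b)$ and put $a_i=a+i\lambda$ and $b_i=b+i\lambda$. Each
  $(a_i,b_i)$ lies in $R$ exactly when $(a,b)$ does. For large $M$,
  the choice $\lambda=(M,M)$ puts all the pairs $(a_i,b_j)$ with
  $i\neq j$ inside $R$, while $\lambda=(M,-M)$ puts them all outside.
  So one can pass between $R$ and its complement indefinitely.
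  Nevertheless $R$ is constructible, being a Boolean combination of
  the relations $x_k<y_k$ and $x_k>y_k$. These give different colours
  to $(a_i,b_j)$ and $(a_j,b_i)$.
\end{example}

We therefore ask for arrays that survive every colouring.

\begin{definition}\label{def:approach}
  Let $W,O\subseteq X\times Y$. We say that $W$ \emph{approaches} $O$
  if, for all $n\geq2$, $r\geq1$ and $\eta\in(0,1]$, there are finite
  sets $A\subseteq X$ and $B\subseteq Y$ and a non-empty set
  $G\subseteq O\cap(A\times B)$ with the following property. Whenever
  $A\times B$ is coloured with at most $r$ colours and $Z\subseteq G$
  satisfies $|Z|\geq\eta|G|$, there are $(a_1,b_1),\dots,(a_n,b_n)\in
  Z$ such that the pairs $(a_i,b_j)$ with $i\neq j$ all lie in $W$ and
  all have the same colour.
\end{definition}

To iterate Lemma~\ref{lem:step}, the colour found off the diagonal of
one array has to reappear on the diagonal of the next. The invariant
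mean takes care of this.

\begin{theorem}\label{thm:criterion}
  Let a solvable group $H$ act on $X$ and on $Y$, and let
  $R_0,R_1\subseteq X\times Y$ be non-empty and invariant under the
  diagonal action. Suppose that $R_1$ approaches every orbit contained
  in $R_0$, and that $R_0$ approaches every orbit contained in $R_1$.
  Then $R_0$ and $R_1$ are not separable.
\end{theorem}

\begin{proof}
  Suppose that they are separable. Then there are relations
  $E_1,\dots,E_s$ without $n$-crowns and a set $U$ of colours such
  that $c(z)\in U$ for $z\in R_0$ and $c(z)\notin U$ for $z\in R_1$.
  Fix a measure $\mu$ on $H$ as in Section~\ref{sec:prel}. For a pair
  $z$ and a colour $\gamma$, put
  \[
    d(z,\gamma)=\mu\{h\in H\mid c(hz)=\gamma\}.
  \]
  By right invariance, this depends only on $\gamma$ and on the orbit
  of $z$. Call $\gamma$ \emph{persistent} if $d(z,\gamma)>0$ for some
  $z\in R_0\cup R_1$. There is a persistent colour, as
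  $\sum_\gamma d(z,\gamma)=1$ for each $z$.

  We claim that every persistent colour $\gamma$ contains a persistent
  colour $\gamma'$ such that exactly one of the two belongs to $U$. By
  symmetry, assume that $d(z,\gamma)=2\eta>0$ with $z\in R_0$. As
  $R_0$ is invariant, we have $\gamma\in U$. Take $A$, $B$ and $G$
  from Definition~\ref{def:approach}, applied to $W=R_1$, $O=Hz$ and
  the parameters $n$, $2^s$, $\eta$. For $h\in H$ let
  \[
    Z_h=\{e\in G\mid c(he)=\gamma\}.
  \]
  Since $G\subseteq Hz$, the function $h\mapsto|Z_h|/|G|$ has mean
  $2\eta$. It is bounded by $1$, so it is at least $\eta$ on a set of
  measure at least $\eta$. On the other hand, the elements $h$ such
  that $d(e,c(he))=0$ for some $e\in A\times B$ form a finite union of
  null sets. We may thus fix $h$ with
  \[
    |Z_h|\geq\eta|G|\qquad\text{and}\qquad
    d(e,c(he))>0\ \text{ for all }e\in A\times B.
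  \]

  Colour each $e\in A\times B$ by $c(he)$. We obtain pairs
  $(a_1,b_1),\dots,(a_n,b_n)\in Z_h$ and a colour $\gamma'$ such that
  $(a_i,b_j)\in R_1$ and $c(ha_i,hb_j)=\gamma'$ whenever $i\neq j$.
  Lemma~\ref{lem:step}, applied to the pairs $(ha_i,hb_i)$, gives
  $\gamma'\subseteq\gamma$. The choice of $h$ shows that $\gamma'$ is
  persistent, and $\gamma'\notin U$ because $R_1$ is invariant. This
  proves the claim.

  Iterating the claim yields an infinite alternating sequence
  $\gamma_0\supsetneq\gamma_1\supsetneq\cdots$ of subsets of $[s]$,
  which is impossible.
\end{proof}

\section{Preliminaries on Ramsey theory and dense graphs}
\label{sec:prel-ramsey}

\paragraph{Ramsey's theorem}
For all $k$, $n$ and $r$ there is a number $m=R_k(n,r)$ such that, for
every colouring of the $k$-element subsets of $[m]$ with $r$ colours,
some $n$-element set has all its $k$-element subsets of one
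colour~\cite{Ramsey}. We use this for $k=2$ and $k=3$.

\paragraph{Bipartite graphs}
A relation $G\subseteq A\times B$ between finite sets is viewed as a
bipartite graph. The \emph{codegree} $\cod_G(a,a')$ of $a,a'\in A$ is
the number of their common neighbours in $B$. The case $a=a'$ is
allowed.

\paragraph{Locally dense relations}
Given $\Gamma\subseteq\Omega^2$, an \emph{$m$-clique} is a tuple
$(p_1,\dots,p_m)$ with $(p_i,p_j)\in\Gamma$ for all $i<j$. Its entries
need not be distinct. It is well known that a graph which is dense on
every large set has many cliques; compare~\cite{KNRS}. We prove the
version that we need.

\begin{lemma}\label{lem:cliques}
  For every function $\theta\colon(0,1]\to(0,1]$ and every $m\geq1$
  there is a function $\theta_m\colon(0,1]\to(0,1]$ with the following
  property. Let $\Omega$ be finite and non-empty, let
  $S_0\subseteq\Omega$ and let $\Gamma\subseteq\Omega^2$. Suppose
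  that, for all $\sigma\in(0,1]$ and all $S\subseteq S_0$ with
  $|S|\geq\sigma|\Omega|$, we have
  \[
    |\Gamma\cap S^2|\geq\theta(\sigma)|\Omega|^2.
  \]
  Then, for all such $\sigma$ and $S$, the set $S^m$ contains at least
  $\theta_m(\sigma)|\Omega|^m$ cliques.
\end{lemma}

\begin{proof}
  Take $\theta_1(\sigma)=\sigma$. For the inductive step put
  $t=\theta(\sigma)/2$, and for $p\in S$ put $S_p=\{q\in S\mid
  (p,q)\in\Gamma\}$. The elements $p$ with $|S_p|<t|\Omega|$ account
  for at most $t|\Omega|^2$ pairs of $\Gamma\cap S^2$. Hence at least
  $t|\Omega|$ elements $p\in S$ have $|S_p|\geq t|\Omega|$. Placing
  such a $p$ in front of an $m$-clique from $S_p$ gives an
  $(m+1)$-clique. So we may take
  $\theta_{m+1}(\sigma)=t\,\theta_m(t)$.
\end{proof}

\section{Crowns and sparse incidence graphs}\label{sec:sparse}

We now look for graphs $G$ as in Definition~\ref{def:approach}. A
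perfect matching will not do, because its non-edges can be coloured by
comparing indices. What we need is that the paths of length two are
not concentrated on a few pairs of endpoints.

\begin{definition}
  Let $C\geq1$ and $\rho>0$. A bipartite graph $G\subseteq A\times B$
  with $|A|=|B|=v\geq1$ is \emph{$(C,\rho)$-spread} if the following
  hold with $\Delta=\rho v$:
  \begin{enumerate}[label=(S.\arabic*)]
  \item\label{S1} every vertex has degree at most $\Delta$, and
    $|G|\geq v\Delta/2$;
  \item\label{S2} $\sum_{(a,a')\in\Gamma}\cod_G(a,a')\leq
    C\Delta^2|\Gamma|^{1/2}$ for every $\Gamma\subseteq A^2$.
  \end{enumerate}
\end{definition}

Given a colouring $c$ of $A\times B$, we call an ordered pair of edges
$((a,b),(a',b'))$ \emph{symmetric} if $c(a,b')=c(a',b)$. The following
lemma is the heart of the paper. Its constant does not depend on
$\rho$.

\begin{lemma}\label{lem:swap}
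  For all $C,r\geq1$ and $\sigma\in(0,1]$ there is $\theta\in(0,1]$
  with the following property. If $G\subseteq A\times B$ is
  $(C,\rho)$-spread, $c$ is a colouring of $A\times B$ with $r$
  colours, and $Z\subseteq G$ satisfies $|Z|\geq\sigma|G|$, then $Z^2$
  contains at least $\theta|G|^2$ symmetric pairs.
\end{lemma}

\begin{proof}
  We first find many subdivided cliques in $Z$, and then locate a
  symmetric pair in each of them. Put $\alpha=\sigma/4$ and
  $m=R_3(4,r)$. Let $S_0$ be the set of vertices in $A$ whose degree
  in $Z$ is at least $\alpha\Delta$. By~\ref{S1},
  \[
    2\alpha v\Delta\leq|Z|\leq|S_0|\Delta+\alpha v\Delta,
  \]
  so that $|S_0|\geq\alpha v$. Define
  \[
    \tau=\frac{\alpha^2\Delta^2}{2v}\qquad\text{and}\qquad
    \Gamma=\{(a,a')\in A^2\mid\cod_Z(a,a')\geq\tau\}.
  \]
  For $S\subseteq S_0$, the Cauchy--Schwarz inequality gives
  \[
    \sum_{(a,a')\in S^2}\cod_Z(a,a')
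    =\sum_{b\in B}\bigl|\{a\in S\mid(a,b)\in Z\}\bigr|^2
    \geq\frac{(\alpha\Delta|S|)^2}{v}=2\tau|S|^2.
  \]
  The pairs outside $\Gamma$ contribute at most $\tau|S|^2$ to this
  sum. Since $\cod_Z\leq\cod_G$, condition~\ref{S2} yields
  $\tau|S|^2\leq C\Delta^2|\Gamma\cap S^2|^{1/2}$, that is,
  \[
    |\Gamma\cap S^2|\geq
    \frac{\alpha^4}{4C^2}\Bigl(\frac{|S|}{v}\Bigr)^4v^2.
  \]
  By Lemma~\ref{lem:cliques} with $\Omega=A$, the number of
  $m$-cliques of $\Gamma$ is at least $\beta v^m$, where
  $\beta\in(0,1]$ depends only on $C$, $r$ and $\sigma$.

  Choose an $m$-clique $(p_1,\dots,p_m)$ uniformly at random. Then,
  independently for all $i<j$, choose a uniformly random common
  neighbour $\ell_{ij}$ of $p_i$ and $p_j$ in $Z$. Give each triple
  $i<j<k$ the colour $c(p_j,\ell_{ik})$. By the choice of $m$, there
  are always indices $i<j<k<l$ such that the triples $\{i,j,k\}$ and
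  $\{j,k,l\}$ have the same colour, that is,
  \begin{equation}\label{eq:shift}
    c(p_j,\ell_{ik})=c(p_k,\ell_{jl}).
  \end{equation}
  We may therefore fix $i<j<k<l$ for which~\eqref{eq:shift} has
  probability at least $m^{-4}$. The random pair
  \[
    \pi=\bigl((p_j,\ell_{jl}),\,(p_k,\ell_{ik})\bigr)
  \]
  belongs to $Z^2$, and~\eqref{eq:shift} says that it is symmetric.

  It remains to bound the probability that $\pi$ equals a given pair
  $((a,b),(a',b'))$. For this to happen we need $p_j=a$ and $p_k=a'$,
  while $p_l$ must be a neighbour of $b$ and $p_i$ a neighbour of
  $b'$. At most $\Delta^2v^{m-4}$ cliques meet these conditions. Given
  the clique, the event that $\ell_{jl}=b$ and $\ell_{ik}=b'$ has
  probability at most $\tau^{-2}$. So the probability in question is
  at most
  \[
    \frac{\Delta^2v^{m-4}}{\beta v^m\,\tau^2}
    =\frac{4}{\alpha^4\beta\,v^2\Delta^2}
    \leq\frac{4}{\alpha^4\beta\,|G|^2}.
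  \]
  It follows that $\pi$ takes at least $\theta|G|^2$ symmetric values,
  where $\theta=\alpha^4\beta/(4m^4)$.
\end{proof}

\begin{remark}
  Two ingredients of this proof are familiar. Conlon and
  Lee~\cite{ConlonLee} use the local density of the codegree to find
  subdivided cliques. The colouring of triples is the shift graph
  argument for graphs with small local chromatic number and large
  chromatic number; see~\cite{EFHKRS}.
\end{remark}

A second use of Lemma~\ref{lem:cliques} gives the Ramsey theorem that
we are after.

\begin{theorem}\label{thm:ramsey}
  For all $C,r\geq1$, $n\geq2$ and $\eta\in(0,1]$ there is $\rho_0>0$
  with the following property. Let $G\subseteq A\times B$ be
  $(C,\rho)$-spread with $\rho\leq\rho_0$, let $A\times B$ be coloured
  with $r$ colours, and let $Z\subseteq G$ satisfy $|Z|\geq\eta|G|$.
  Then there are $(a_1,b_1),\dots,(a_n,b_n)\in Z$ such that the pairs
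  $(a_i,b_j)$ with $i\neq j$ all lie outside $G$ and all have the same
  colour.
\end{theorem}

\begin{proof}
  Let $m=R_2(n,r)$. By Lemma~\ref{lem:swap}, the hypothesis of
  Lemma~\ref{lem:cliques} holds for $\Omega=S_0=G$ and the relation of
  being symmetric, with a function $\theta$ that depends only on $C$
  and $r$. So there are at least $\beta|G|^m$ tuples
  $((a_i,b_i))_{i\in[m]}$ in $Z^m$ with $c(a_i,b_j)=c(a_j,b_i)$ for
  all $i<j$, where $\beta>0$ depends only on $C,r,n,\eta$.

  For fixed $i\neq j$, at most $\Delta^2|G|^{m-1}$ tuples in $G^m$
  satisfy $(a_i,b_j)\in G$. Indeed, we may choose first the edge
  $(a_i,b_j)$, then the vertices $b_i$ and $a_j$, and then the other
  $m-2$ edges. By~\ref{S1} we have $\Delta^2\leq2\rho|G|$, so at most
  $2m^2\rho|G|^m$ tuples have $(a_i,b_j)\in G$ for some $i\neq j$.

  Take $\rho_0=\beta/(4m^2)$. Then one of the tuples found above has
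  $(a_i,b_j)\notin G$ for all $i\neq j$. Give $\{i,j\}$ the colour
  $c(a_i,b_j)=c(a_j,b_i)$, and pass to a monochromatic set of $n$
  indices.
\end{proof}

We need two families of spread graphs. Both are variants of the grid
that is commonly used to show that the Szemer\'edi--Trotter theorem is
sharp. The first consists of points and thickened lines.

\begin{lemma}\label{lem:plane}
  Let $N\geq1$ and $A=B=[N]\times[4N^2]$. The graph
  \[
    G_N=\{((x,y),(u,w))\in A\times B\mid 0\leq y-ux-w<N\}
  \]
  is $(15,1/(4N))$-spread.
\end{lemma}

\begin{proof}
  Here $v=4N^3$ and $\Delta=N^2$, and the bound on the degrees is
  clear. Every choice of $x,u\in[N]$ and $w\in[2N^2]$ extends to $N$
  edges. Hence $|G_N|\geq2N^5=v\Delta/2$.

  Let $\Gamma\subseteq A^2$. If $|\Gamma|\leq N^4$, then the sum
  in~\ref{S2} is at most $N^2|\Gamma|\leq N^4|\Gamma|^{1/2}$.
  Otherwise put $h=|\Gamma|^{1/2}/N^2>1$, and split the pairs
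  $((x,y),(x',y'))\in\Gamma$ into two classes.

  The pairs with $|x-x'|<h$ contribute at most $v\Delta\cdot3h\cdot
  N=12hN^6$. This is seen by choosing $(x,y)$, the common neighbour,
  $x'$ and $y'$ in this order.

  If $|x-x'|\geq h$, then a common neighbour $(u,w)$ satisfies
  $|y-y'-u(x-x')|<N$. This leaves at most $2N/|x-x'|+1\leq3N/h$ values
  for $u$, each with at most $N$ values for $w$. Altogether the sum is
  at most
  \[
    12hN^6+3N^2|\Gamma|/h=15N^4|\Gamma|^{1/2}.\qedhere
  \]
\end{proof}

Over a general field we cannot thicken lines, and we raise the
dimension instead. We write $\langle u,x\rangle=\sum_iu_ix_i$.

\begin{lemma}\label{lem:grid}
  Let $K$ be an infinite field. There are a constant $C$ and finite
  sets $I,J\subseteq K$, with $|J|$ arbitrarily large, such that the
  graph
  \[
    G_{I,J}=\{((x,y),(u,w))\in(I^3\times J)^2\mid
    y=\langle u,x\rangle+w\}
  \]
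  is $(C,1/|J|)$-spread.
\end{lemma}

\begin{proof}
  Here $v=|I|^3|J|$ and $\Delta=|I|^3$, and all degrees are at most
  $\Delta$. In each case below, for all $u,x\in I^3$, at least half of
  the elements $w\in J$ satisfy $\langle u,x\rangle+w\in J$. This
  gives~\ref{S1}.

  The sum of the squares of all codegrees counts the quadruples in
  which $(x,y)$ and $(x',y')$ are both adjacent to both $(u,w)$ and
  $(u',w')$. Such a quadruple is determined by $x,x',u,u',y$, and it
  satisfies $\langle x-x',u-u'\rangle=0$. So the sum is at most
  $|J|\,|I|^6Q$, where
  \[
    Q=\bigl|\{(\xi,\zeta)\in(I-I)^3\times(I-I)^3\mid
    \langle\xi,\zeta\rangle=0\}\bigr|.
  \]
  By the Cauchy--Schwarz inequality, \ref{S2} holds as soon as
  \begin{equation}\label{eq:Q}
    |J|\,Q\leq C^2|I|^6.
  \end{equation}

  {\bf Case 1.} $K$ has characteristic zero.\\
  Take $I=[N]$ and $J=[6N^2]$. The vector $\xi=0$ contributes at most
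  $27N^3$ to $Q$. Write any other $\xi$ as $g\xi'$, where $g\geq1$ and
  the coordinates of $\xi'$ have greatest common divisor $1$. Let $h$
  be the largest of their absolute values. For given $h\in[N]$ there
  are at most $6(2h+1)^2\leq54h^2$ choices for $\xi'$ and at most
  $N/h$ choices for $g$.

  Fix $\xi$, and say $|\xi'_3|=h$. A solution $\zeta$ is determined by
  $(\zeta_1,\zeta_2)$, which must satisfy
  $\xi'_1\zeta_1+\xi'_2\zeta_2\equiv0$ modulo $\xi'_3$. This linear
  form maps $(\Z/h\Z)^2$ onto $\Z/h\Z$, so its kernel has $h$
  elements. Each of them has at most $(3N/h)^2$ lifts to $(I-I)^2$.
  Therefore
  \[
    Q\leq27N^3+\sum_{h=1}^N54h^2\cdot\frac Nh\cdot\frac{9N^2}{h}
    \leq513N^4,
  \]
  and~\eqref{eq:Q} holds with $C$ independent of $N$.

  {\bf Case 2.} $K$ contains a polynomial ring $\F_p[t]$.\\
  Let $I$ and $J$ consist of the polynomials of degree less than $k$
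  and less than $2k$, respectively. With $N=p^k$ we have $|I|=N$ and
  $|J|=N^2$. Write $\xi\neq0$ as $g\xi'$ as before, let $j<k$ be the
  largest degree of a coordinate of $\xi'$, and put $h=p^j$. There are
  at most $(ph)^3$ choices for $\xi'$ and at most $N/h$ for $g$. The
  residue ring modulo a coordinate of degree $j$ has $h$ elements, so
  the argument of Case~1 leaves at most $h(N/h)^2$ choices for
  $\zeta$. Thus
  \[
    Q\leq N^3+\sum_{j=0}^{k-1}p^3p^jN^3\leq(p^3+1)N^4,
  \]
  and~\eqref{eq:Q} holds with $C$ independent of $k$.

  {\bf Case 3.} $K$ is algebraic over $\F_p$.\\
  Then $K$ has arbitrarily large finite subfields $\F_q$. For
  $I=J=\F_q$ we have $Q\leq2q^5$, which again gives~\eqref{eq:Q}.
\end{proof}

Next we place these graphs inside a space with a solvable group of
symmetries. Let $K$ be a field, $V$ a vector space over $K$, and
$k\geq1$. Let $X_k=K^k\times V$, let $Y_k$ be the set of affine maps
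$K^k\to V$, and define
\[
  F\colon X_k\times Y_k\to V,\qquad F((x,y),f)=y-f(x).
\]

Given an abelian subgroup $\Lambda$ of $\mathrm{GL}(V)$, let
$H_\Lambda$ be the group of all permutations
\[
  (x,y)\mapsto(x+x_0,\,My+g(x)),\qquad
  x_0\in K^k,\ M\in\Lambda,\ g\in Y_k,
\]
of $X_k$. Sending this permutation to $(x_0,M)$ is a homomorphism with
abelian image and abelian kernel, so $H_\Lambda$ is solvable. The
group also acts on $Y_k$, since it takes graphs of affine maps to
graphs of affine maps. Explicitly, $f$ is sent to $x\mapsto
(Mf+g)(x-x_0)$. Under the diagonal action, the value of $F$ is
multiplied by $M$. The choice $x_0=-x$, $M=1$, $g=-f$ takes
$((x,y),f)$ to $((0,y-f(x)),0)$. Hence the orbits of $H_\Lambda$ on
$X_k\times Y_k$ are exactly the sets $F^{-1}(\Lambda\delta)$ with
$\delta\in V$.

Finally, any $\delta,\lambda\in V$ with $\lambda\neq0$ give injections
of $K^k\times K$ into $X_k$ and into $Y_k$, namely
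\begin{equation}\label{eq:embed}
  (x,y)\mapsto(x,\delta+y\lambda)\qquad\text{and}\qquad
  (u,w)\mapsto\bigl(\langle u,\cdot\,\rangle+w\bigr)\lambda.
\end{equation}
On the image of the pair $((x,y),(u,w))$, the function $F$ takes the
value
\begin{equation}\label{eq:value}
  \delta+t\lambda,\qquad\text{where } t=y-\langle u,x\rangle-w.
\end{equation}

\begin{theorem}\label{thm:halfplane}
  The relation $\{((x,y),(u,w))\in\Q^2\times\Q^2\mid y>ux+w\}$ is not
  constructible.
\end{theorem}

\begin{proof}
  Take $K=\Q$, $k=1$ and $V=\Q^2$, and let $\Lambda$ be the group of
  diagonal matrices with positive diagonal entries. Write
  $F=(F_1,F_2)$, and define relations between $X_1$ and $Y_1$ by
  \[
    R_0=\{F_1F_2>0\}\qquad\text{and}\qquad R_1=\{F_1F_2<0\}.
  \]
  Both $\{F_1>0\}$ and $\{F_2>0\}$ are pullbacks of the relation in
  the statement. If that relation were constructible, then the
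  constructible relation ``$F_1>0$ if and only if $F_2>0$'' would
  separate $R_0$ from $R_1$. So it suffices to verify the hypothesis
  of Theorem~\ref{thm:criterion} for $H_\Lambda$.

  Let $O$ be an orbit in $R_i$. It is the preimage under $F$ of an
  open quadrant, say the one with signs $(e_1,e_2)\in\{\pm1\}^2$.
  Given $n$, $r$ and $\eta$, use Lemma~\ref{lem:plane} to choose $N$
  so large that Theorem~\ref{thm:ramsey} applies to $G_N$. Embed the
  two sides of $G_N$ by~\eqref{eq:embed}, with
  \[
    \delta=\bigl(\tfrac12e_1,\,(N-\tfrac12)e_2\bigr)
    \qquad\text{and}\qquad\lambda=(e_1,-e_2).
  \]
  By~\eqref{eq:value}, the values of $F$ on the embedded pairs are
  \[
    \bigl((t+\tfrac12)e_1,\,(N-\tfrac12-t)e_2\bigr),
    \qquad t=y-ux-w\in\Z.
  \]
  For an edge we have $0\leq t<N$, so the signs are $(e_1,e_2)$ and
  the pair lies in $O$. For a non-edge exactly one sign is reversed,
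  so the pair lies in $R_{1-i}$. Theorem~\ref{thm:ramsey} now says
  that $R_{1-i}$ approaches $O$.
\end{proof}

The dimension is optimal, because the relation $y>w$ on the line is a
semi-equation. The theorem also has a finite form.

\begin{corollary}
  For all $n\geq2$ and $s\geq1$ there are finite sets of points and of
  non-vertical lines in $\Q^2$ on which the relation ``lies above'' is
  not a Boolean combination of $s$ relations without $n$-crowns.
\end{corollary}

\begin{proof}
  The tuples consisting of $s$ subsets of $\Q^2\times\Q^2$ and a
  Boolean function of $s$ variables form a compact space. For finite
  $A$ and $B$, the tuples whose restriction to $A\times B$ is a
  representation of the required kind form a closed subset. These
  closed sets shrink as $A$ and $B$ grow. If all of them were
  non-empty, they would have a common point, contrary to
  Theorem~\ref{thm:halfplane}.
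\end{proof}

For arbitrary fields, the quadrants are replaced by sets with the
following property.

\begin{definition}
  A set $D\subseteq V$ \emph{surrounds} a point $\delta\in V$ if, for
  every finite $\Sigma\subseteq K^\times$, there is a non-zero
  $\lambda\in V$ such that $\delta+t\lambda\in D$ for all
  $t\in\Sigma$.
\end{definition}

\begin{theorem}\label{thm:field}
  Let $V$ be a vector space over an infinite field $K$. Let
  $D_0,D_1\subseteq V$ be non-empty sets, each of which surrounds
  every point of the other. Then the relations $F^{-1}(D_0)$ and
  $F^{-1}(D_1)$ between $X_3$ and $Y_3$ are not separable.
\end{theorem}

\begin{proof}
  Let $\Lambda$ be trivial, so that the orbits of $H_\Lambda$ are the
  fibres of $F$. By Theorem~\ref{thm:criterion}, it suffices to show
  that $F^{-1}(D_{1-i})$ approaches $F^{-1}(\delta)$ for every
  $\delta\in D_i$.

  Given $n$, $r$ and $\eta$, use Lemma~\ref{lem:grid} to choose $I$
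  and $J$ such that Theorem~\ref{thm:ramsey} applies to $G_{I,J}$. Let
  $\Sigma\subseteq K^\times$ be the finite set of values of $y-\langle
  u,x\rangle-w$ on the non-edges of this graph. Choose $\lambda\neq0$
  with $\delta+t\lambda\in D_{1-i}$ for all $t\in\Sigma$, and embed
  the graph by~\eqref{eq:embed}. By~\eqref{eq:value}, the edges land
  in $F^{-1}(\delta)$ and the non-edges land in $F^{-1}(D_{1-i})$, as
  required.
\end{proof}

\section{Preliminaries on theories and fields}\label{sec:prel-fields}

\paragraph{Semi-equational theories}
Let $T$ be a complete first-order theory, and let $x$ and $y$ be
finite tuples of variables. By compactness, a formula $\varphi(x,y)$
admits no infinite sequence as in~\eqref{eq:crown} if and only if the
relation that it defines in some, equivalently every, model of $T$ is
a semi-equation in the sense of Section~\ref{sec:prel}. The theory is
\emph{semi-equational} if every formula $\varphi(x,y)$ is equivalent
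to a Boolean combination of such formulas, all without
parameters~\cite{CM}. A structure is semi-equational if its theory is.
In what follows, interpretations may use parameters.

\begin{lemma}\label{lem:interpret}
  Let $M$ be a semi-equational structure. If the sets $X$ and $Y$ and
  the relation $R\subseteq X\times Y$ are interpretable in $M$, then
  $R$ is constructible.
\end{lemma}

\begin{proof}
  Choose tuples $f(a)$ and $g(b)$ from $M$ representing the elements
  $a\in X$ and $b\in Y$. There are a formula $\varphi(x,y,z)$ and a
  tuple $e$ of parameters such that $(a,b)\in R$ if and only if
  $M\models\varphi(f(a),g(b),e)$. With its variables partitioned as
  $(x;yz)$, the formula $\varphi$ defines a constructible relation.
  The relation $R$ is its pullback along $a\mapsto f(a)$ and
  $b\mapsto(g(b),e)$.
\end{proof}

\paragraph{Large fields}
A field $K$ is \emph{large} if every irreducible curve over $K$ with a
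smooth $K$-rational point has infinitely many $K$-rational
points~\cite{Pop}. Large fields are infinite. They include the
separably closed fields, the real closed fields, and all fields with a
non-trivial henselian valuation, such as $\Q_p$.

The next lemma is a form of Krasner's lemma. The same idea underlies
the proof by Johnson, Tran, Walsberg and Ye that large stable fields
are separably closed~\cite{JTWY}.

\begin{lemma}\label{lem:large}
  Let $K$ be large, let $L=K(\zeta)$ be a separable extension of
  finite degree $d\geq1$, and let $P$ be the minimal polynomial of
  $\zeta$. Let $\delta$ be a polynomial over $K$ and let
  $\Sigma\subseteq K^\times$ be finite. Then there are infinitely many
  $e\in K^\times$ such that, for each $t\in\Sigma$, the polynomial
  $\delta+(t/e)P$ has a root generating $L$ over $K$.
\end{lemma}

\begin{proof}
  Identify $L$ with $K^d$ by a basis. The conditions
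  \[
    tP(\zeta_t)+e\,\delta(\zeta_t)=0\qquad(t\in\Sigma)
  \]
  on $e\in K$ and $\zeta_t\in L$ amount to $d|\Sigma|$ polynomial
  equations over $K$ in $1+d|\Sigma|$ unknowns. They have the solution
  given by $e=0$ and $\zeta_t=\zeta$ for all $t$. At this point the
  Jacobian matrix with respect to the $\zeta_t$ is block diagonal, and
  its blocks are the multiplications by $tP'(\zeta)\neq0$. So it is
  invertible. By the Jacobian criterion, the point is a smooth point
  of an irreducible curve $W$ of solutions on which $e$ is not
  constant. As $K$ is large, $W$ has infinitely many $K$-rational
  points.

  The requirement that $1,\zeta_t,\dots,\zeta_t^{d-1}$ be linearly
  independent for each $t$ is Zariski open and holds at our point.
  Hence it fails at only finitely many points of $W$. Since $e$ is
  finite-to-one on $W$, the remaining rational points give infinitely
  many non-zero values of $e$.
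\end{proof}

\paragraph{Known positive results}
Every separably closed field is equational~\cite{MZfields}, and
equational theories are semi-equational~\cite{CM}. An o-minimal
expansion of an ordered group is \emph{linear} if every interpretable
normal family of plane curves has dimension at most one. Linear ones
are semi-equational~\cite{CM}. By the trichotomy theorem of Peterzil
and Starchenko~\cite{PS}, a non-linear one defines a real closed
field, at least after passing to a saturated elementary extension.

\section{An application to semi-equational theories}\label{sec:app}

We now combine the results of Section~\ref{sec:sparse} with
Lemma~\ref{lem:interpret}. Those results concern arbitrary
semi-equations, so it does not matter what further structure the
theory carries.

\begin{theorem}\label{thm:main}
  Let $M$ be a semi-equational structure. Then:
  \begin{enumerate}
  \item\label{it:ord} $M$ interprets no ordered field;
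  \item\label{it:val} $M$ interprets no non-trivially valued field;
  \item\label{it:large} every large field interpretable in $M$ is
    separably closed.
  \end{enumerate}
\end{theorem}

\begin{proof}
  For~\ref{it:ord}, suppose that $M$ interprets an ordered field $K$.
  By Lemma~\ref{lem:interpret}, the relation $y>ux+w$ on $K^2\times
  K^2$ is constructible. So is its restriction to $\Q^2\times\Q^2$,
  contrary to Theorem~\ref{thm:halfplane}.

  For~\ref{it:val}, suppose that $M$ interprets a field $K$ together
  with a non-trivial valuation $\nu$. Then $K$ is infinite. In $V=K^2$
  consider the disjoint non-empty sets
  \[
    D_0=\{(d_1,d_2)\mid\nu(d_1)<\nu(d_2)\}\quad\text{and}\quad
    D_1=\{(d_1,d_2)\mid\nu(d_1)>\nu(d_2)\}.
  \]
  Let $\delta\in V$ and let $\Sigma\subseteq K^\times$ be finite. The
  value group has no least element, so there is $\kappa\in K^\times$
  with $\nu(t\kappa)<\min\{\nu(\delta_1),\nu(\delta_2)\}$ for all
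  $t\in\Sigma$. Then $\delta+t(\kappa,0)\in D_0$ and
  $\delta+t(0,\kappa)\in D_1$ for all $t\in\Sigma$. Thus both sets
  surround every point. However, $F^{-1}(D_0)$ is interpretable in
  $M$, hence constructible, and it is disjoint from $F^{-1}(D_1)$.
  This contradicts Theorem~\ref{thm:field}.

  For~\ref{it:large}, suppose that $M$ interprets a large field $K$
  with a separable extension $L=K(\zeta)$ of finite degree $d\geq2$.
  Let $V$ be the space of polynomials over $K$ of degree at most $d$.
  Let $D_0$ consist of the non-zero members of $V$ with a root in $K$,
  and $D_1$ of the non-zero members with a root generating $L$. Both
  sets are non-empty. They are disjoint, since every member of $D_1$
  is irreducible of degree $d$.

  Given $\delta\in V$ and a finite $\Sigma\subseteq K^\times$, take
  $\lambda=P/e$ with $P$ and $e$ as in Lemma~\ref{lem:large}. By
  avoiding finitely many values of $e$, we ensure that no
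  $\delta+t\lambda$ with $t\in\Sigma$ is zero. This shows that $D_1$
  surrounds every point of $V$. The same argument for the trivial
  extension shows that $D_0$ does too. But $F^{-1}(D_0)$ is definable
  in the field $K$, hence constructible, and this again contradicts
  Theorem~\ref{thm:field}.
\end{proof}

Since $\R$ and $\Q_p$ are large and not separably closed, we obtain
the answer to the two questions of Chernikov and Mennen about fields.

\begin{corollary}\label{cor:RQp}
  The fields $\R$ and $\Q_p$ are not semi-equational, and neither is
  any expansion of them.
\end{corollary}

In particular, there are distal theories with no semi-equational
expansion. The positive results quoted in
Section~\ref{sec:prel-fields} turn parts~\ref{it:large}
and~\ref{it:ord} of the theorem into two classifications.

\begin{corollary}
  A large field is semi-equational in the language of rings if and
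  only if it is separably closed.
\end{corollary}

\begin{corollary}
  An o-minimal expansion of an ordered group is semi-equational if and
  only if it is linear.
\end{corollary}

\begin{remark}
  We do not know whether ``large'' can be replaced by ``infinite'' in
  Theorem~\ref{thm:main}\ref{it:large}. That statement would include
  the equational case of the conjecture that infinite stable fields
  are separably closed.
\end{remark}

We finish with trees, viewed as meet-semilattices. Here we make no
claim about expansions, and Lemma~\ref{lem:step} is all that is
needed.

\begin{proposition}
  There is a tree that is not semi-equational in the language
  $\{\wedge\}$.
\end{proposition}

\begin{proof}
  A \emph{node of level $k$}, for $k\in\Z\cup\{\infty\}$, is a
  function $\{j\in\Z\mid j<k\}\to\Z$ that vanishes at all sufficiently
  small arguments. Ordered by extension, the nodes form a tree with
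  meets. Let $M$ be obtained by attaching one new leaf directly above
  each node of finite even level. For $k\in\{0,1\}$, let $O_k$ be the
  set of pairs of distinct nodes of level $\infty$ whose meet has
  level congruent to $k$ modulo $2$. The formula ``$x\wedge y$ has an
  immediate successor that is maximal'' holds on $O_0$ and fails on
  $O_1$.

  Each $O_k$ is a single orbit of the automorphism group of $M$.
  Indeed, by subtracting $a$ from all nodes and shifting the arguments
  by an even integer, we can move any $(a,b)\in O_k$ to a pair whose
  first entry is $0$ and whose meet has level exactly $k$. Let $(0,b)$
  and $(0,b')$ be two such pairs. Consider the subtrees rooted at the
  restrictions of $b$ and of $b'$ to level $k+1$. Addition of $b'-b$
  is an isomorphism from the first to the second. Extend it by its
  inverse on the second subtree, if the two are different, and by the
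  identity elsewhere. The result is an automorphism taking $(0,b)$ to
  $(0,b')$.

  Now take finitely many semi-equations that are definable without
  parameters. The associated colouring has a constant value $\gamma_k$
  on each $O_k$. Let $e_k\colon\Z\to\Z$ be the indicator function of
  $\{k\}$, and put $a_i=ie_k$ and $b_i=ie_k+e_{k+1}$ for $i\geq1$.
  Then $(a_i,b_i)\in O_{1-k}$, while $(a_i,b_j)\in O_k$ for $i\neq j$.
  Lemma~\ref{lem:step} gives $\gamma_k\subseteq\gamma_{1-k}$ for both
  values of $k$. Hence $\gamma_0=\gamma_1$, and no Boolean combination
  of these semi-equations distinguishes $O_0$ from $O_1$.
\end{proof}

\end{document}
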